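\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\myparagraph}[1]{\medskip\noindent{\textbf{#1}}}
\newcommand{\mip}{\textsf{i}-partition\xspace}
\newcommand{\rt}{\mathsf{R}}
\newcommand{\ink}{\mathsf{Ink}}
\newcommand{\cost}{\mathsf{Cost}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\wind}{\mathsf{wind}}
\newcommand{\len}{\mathsf{len}}

\title{Minimum Ink Partitions of a Rectilinear Polygon\\ via Quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of cutting a rectilinear polygon $P$ with $n$ vertices and no holes into rectangles so that the cuts have minimum total length. Kim, Lee, and Ahn showed that it can be solved in $O(n^3)$ time using $O(n^2)$ space. We give a short, self-contained proof of their theorem. We show that the problem reduces to finding a minimum-weight quadrangulation of an abstract $n$-gon whose corners stand for the edges of $P$. The resulting algorithm evaluates a single recurrence on the $n$ edge coordinates. It does not classify subpolygons, does not test rectangles for containment in $P$, and needs no general position assumption.
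\end{abstract}

\section{Introduction}
\label{sec:introduction}
Many geometric algorithms begin by decomposing a region into simple pieces. For a rectilinear region the natural pieces are rectangles, and such decompositions are used in VLSI design, for instance to divide a routing region into channels~\cite{lingas}.

In this paper, the region is an axis-aligned rectilinear polygon $P$ with $n$ vertices and no holes. A \emph{minimum ink partition} of $P$, or \emph{\mip}, is a partition into axis-aligned rectangles for which the segments drawn inside $P$ have the least possible total length.

\subsection{Previous works}
Lingas, Pinter, Rivest, and Shamir~\cite{lingas} gave an $O(n^4)$-time dynamic program for this problem, and showed that the problem becomes NP-complete when holes are allowed. O'Rourke and Tewari~\cite{oRourke} adapted the dynamic program to \emph{thick} partitions, which maximize the shortest rectangle side, and pointed out a degenerate case that it misses. Kim, Lee, and Ahn~\cite[Theorem~1]{kim} repaired the algorithm and improved it to $O(n^3)$ time with $O(n^2)$ space. We know of no other proof of this bound.

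Several ingredients of our proof have earlier sources. Anchoring cuts at the boundary, and recursing on subpolygons bounded by at most two cuts, go back to Lingas et al.; the sliding argument in our Lemma~\ref{lem:slide} is the standard way to obtain such anchoring (compare \cite[Lemma~2]{kim}). Quadrangulations are known to encode contacts between horizontal and vertical segments~\cite{fraysseix,felsner}. Our recurrence is of the kind used by Klincsek~\cite{klincsek} for minimum-weight triangulation. Shor and Van Wyk~\cite{shor} ran such a recurrence, with orientation tests on triangles, on curves that need not be simple. Certifying a tiling by winding numbers is also a standard device.

\subsection{Our results}
We give a new algorithm, with a complete proof, that computes an \mip of $P$ in $O(n^3)$ time using $O(n^2)$ space. This is Theorem~1 of~\cite{kim}. The other results of that paper, on thick partitions and on point holes, are not treated here.

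\myparagraph{Sketch of our algorithm.}
We keep only the cyclic sequence of the lines through the edges of $P$. Four of these lines, alternately horizontal and vertical, enclose a rectangle. Hence any quadrangulation of the sequence yields a family of oriented rectangles, some possibly degenerate. If none is clockwise, winding numbers show that they tile $P$, so the algorithm never has to check containment or disjointness. Conversely, a short induction shows that some quadrangulation is as good as any given partition. Finally, the half-perimeter of a rectangle is linear in its coordinates, so a running minimum evaluates the natural $O(n^4)$-time recurrence in $O(n^3)$ time.

Section~\ref{sec:prelim} contains definitions and a base lemma. Section~\ref{sec:previous} recalls the earlier algorithms, for comparison only. Section~\ref{sec:algorithm} gives our algorithm and its proof, and Section~\ref{sec:conclusion} lists open problems.

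\section{Preliminaries}
\label{sec:prelim}
A \emph{polygon} $Q$ is a closed region whose boundary $\partial Q$ is a simple closed curve made of finitely many edges, alternately horizontal and vertical. The input $P$ is given by its vertices in counterclockwise order. Distinct edges may be collinear. Additions, subtractions, and comparisons of reals take constant time.

\myparagraph{Partitions.}
A \emph{rectangular partition} $\rt$ of $Q$ is a finite set of interior-disjoint, closed, axis-aligned rectangles of positive area whose union is $Q$. Let $\ink(\rt)$ be the total length of its cuts, and let $\cost(\rt)$ be the sum of the half-perimeters of its rectangles. A cut has rectangles on both sides and $\partial Q$ has rectangles on one side, so
\begin{equation}
\label{eq:cost}
\cost(\rt)=\ink(\rt)+\tfrac12\len(\partial Q).
\end{equation}
Thus an \mip is a rectangular partition of minimum cost.

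\myparagraph{Line cycles.}
A \emph{line cycle} is a cyclic sequence $C=(\ell_1,\ldots,\ell_m)$ of lines that are alternately horizontal and vertical. The same line may appear several times, and indices are taken modulo $m$. The \emph{walk} of $C$ is the closed curve whose $i$-th \emph{step} goes along $\ell_i$ from $\ell_{i-1}\cap\ell_i$ to $\ell_i\cap\ell_{i+1}$. Steps may have length zero, and the walk need not be simple. We say that $C$ \emph{bounds} a polygon $Q$ if its walk goes once around $\partial Q$, counterclockwise and without backtracking. For example, the lines through the edges of $Q$, in counterclockwise order, bound $Q$.

For indices $i$ and $j$ of opposite parity, $C[i,j]$ denotes the line cycle $(\ell_i,\ell_{i+1},\ldots,\ell_j)$. For a point $z$ on none of the lines, $\wind(C,z)$ denotes the winding number of the walk of $C$ around $z$.

\begin{lemma}
\label{lem:wind}
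For $i$ and $j$ of opposite parity, $\wind(C,z)=\wind(C[i,j],z)+\wind(C[j,i],z)$.
\end{lemma}
\begin{proof}
Every step of $C$ other than the $i$-th and the $j$-th is a step of exactly one of the two smaller cycles. Let $q=\ell_i\cap\ell_j$. The $i$-th step, from $a$ to $b$ say, is replaced by a step from $a$ to $q$ in $C[j,i]$ and a step from $q$ to $b$ in $C[i,j]$. All three lie on $\ell_i$, which avoids $z$, so the signed angle at $z$ of the old step is the sum of those of the new steps. The same holds for the $j$-th step.
\end{proof}

\myparagraph{Quadrangulations.}
Regard the indices $1,\ldots,m$ as the corners of an abstract convex $m$-gon. A \emph{quadrangulation} of $C$ is a subdivision of this $m$-gon by noncrossing diagonals into quadrilaterals, called \emph{faces}. For $m=2$ there is one quadrangulation, and it has no faces. A quadrangulated polygon has an even number of corners, so each diagonal joins indices of opposite parity. Hence a face with corners $i,j,k,t$ in cyclic order gives a line cycle $(\ell_i,\ell_j,\ell_k,\ell_t)$, whose walk goes around a rectangle $R$. We call the face \emph{degenerate} if $R$ has area zero, and define its \emph{weight} by
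\[
w(i,j,k,t)=
\begin{cases}
0 & \text{if the face is degenerate,}\\
\text{the half-perimeter of } R & \text{if it is nondegenerate and counterclockwise,}\\
\infty & \text{if it is nondegenerate and clockwise.}
\end{cases}
\]
Let $\opt(C)$ be the minimum total weight of a quadrangulation of $C$. Quadrangulations of $C[i,j]$ and $C[j,i]$ glue together into one of $C$, so
\begin{equation}
\label{eq:glue}
\opt(C)\le\opt(C[i,j])+\opt(C[j,i]).
\end{equation}

As an example, the six lines $y=0$, $x=3$, $y=1$, $x=2$, $y=3$, $x=0$ bound an L-shaped polygon. The diagonals $\{1,4\}$ and $\{3,6\}$ give quadrangulations of weights $7$ and $8$, which correspond to the vertical and the horizontal cut from the reflex vertex. The diagonal $\{2,5\}$ gives the square $[0,3]^2$ counterclockwise and the notch $[2,3]\times[1,3]$ clockwise, so its weight is $\infty$.

\section{Previous algorithms for minimum ink partitions}
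\label{sec:previous}
The algorithms in~\cite{lingas,kim} take as subproblems the $O(n^2)$ subpolygons of $P$ that are bounded by at most two cuts. In each of them they choose an \emph{origin point}, and try up to $O(n^2)$ \emph{partner points} as the opposite corner of a rectangle to be removed. Each trial needs a containment test and a sum over up to $O(n)$ leftover subpolygons.

To reach cubic time, Kim et al.\ distinguish four types of subpolygons, two of which have further subtypes, and count the relevant trials separately for each. One subtype also requires optimal partner points to be shared between neighboring origin points. Line sweeps and range sums make each trial take constant time.

Our subproblems are instead intervals of the edge sequence. They need not describe subpolygons of $P$, and they are all treated alike. Nothing below relies on the results of~\cite{lingas,kim}.

\section{\mip algorithm}
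\label{sec:algorithm}
We first show that a minimum-weight quadrangulation gives an \mip, and then show how to compute one.

\subsection{From quadrangulations to partitions}

\begin{lemma}
\label{lem:sound}
Let $C$ bound a polygon $Q$. In any quadrangulation of $C$ of finite weight, the rectangles of the nondegenerate faces form a rectangular partition of $Q$ whose cost is that weight.
\end{lemma}
\begin{proof}
Let $z$ lie on no line of $C$. Applying Lemma~\ref{lem:wind} to the diagonals one at a time, we see that $\wind(C,z)$ is the sum of the winding numbers of the faces around $z$. Degenerate faces contribute $0$ and all others are counterclockwise, so this sum is the number of rectangles containing $z$. On the other hand, $\wind(C,z)$ is $1$ if $z\in Q$ and $0$ otherwise. Thus, apart from finitely many lines, the rectangles cover $Q$ exactly once and cover nothing else. Since $Q$ and the rectangles are the closures of their interiors, the rectangles partition $Q$. The cost equals the weight by definition.
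\end{proof}

\subsection{From partitions to quadrangulations}
For a rectangular partition $\rt$ of $Q$, let $D(\rt)$ be the union of the sides of its rectangles. It contains $\partial Q$ and avoids the interior of every rectangle.

\begin{lemma}
\label{lem:slide}
Let $s$ be a maximal vertical segment of $D(\rt)$ that has positive length and meets no vertical edge of $Q$. Then $Q$ has a rectangular partition with fewer rectangles than $\rt$ and no greater cost.
\end{lemma}
\begin{proof}
As $s\subset Q$, it does not cross a horizontal edge. So $s$ lies in the interior of $Q$, except possibly for its endpoints. By maximality, every vertical side of a rectangle that meets $s$ is contained in $s$. Let $\mathsf{A}$ be the set of rectangles whose right sides lie in $s$, and $\mathsf{B}$ the set of those whose left sides lie in $s$. Each of these two families of sides covers $s$ without overlap.

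By symmetry assume $|\mathsf{A}|\le|\mathsf{B}|$, and let $\delta$ be the smallest horizontal side length in $\mathsf{B}$. Move all these sides to the right by $\delta$, and discard the rectangles that collapse. At least one does. The strip swept by $s$ passes from $\mathsf{B}$ to $\mathsf{A}$ and nothing else changes, so we still have a partition of $Q$. The cost increases by at most $\delta(|\mathsf{A}|-|\mathsf{B}|)\le 0$.
\end{proof}

\begin{lemma}
\label{lem:complete}
If $C$ bounds a polygon $Q$, then $\opt(C)\le\cost(\rt)$ for every rectangular partition $\rt$ of $Q$.
\end{lemma}
\begin{proof}
We use induction on the number of rectangles in $\rt$, for all $C$ and $Q$ at once.

We first remove steps of length zero. If the $j$-th step has length zero, then $\ell_{j-1}=\ell_{j+1}$, so $C[j-1,j+2]$ is a degenerate face. The cycle $C'=C[j+2,j-1]$ is obtained from $C$ by merging steps $j-1$, $j$, $j+1$ into one. Hence $C'$ also bounds $Q$, and $\opt(C)\le\opt(C')$ by~\eqref{eq:glue}. Repeating this, we may assume that all steps have positive length, so they are exactly the edges $e_1,\ldots,e_m$ of $Q$.

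If $Q$ is a rectangle, then $\opt(C)=\frac12\len(\partial Q)\le\cost(\rt)$ by~\eqref{eq:cost}. This includes the base case.

Otherwise $Q$ has a reflex vertex $v$. No single rectangle fills the angle at $v$, so a side of some rectangle runs from $v$ into the interior of $Q$, extending an edge $e_i$ incident to $v$. After a rotation, we may assume that $e_i$ is horizontal. Follow this side from $v$ to the first point $q\ne v$ that lies on a vertical side of a rectangle. A horizontal ray from an interior point first meets $\partial Q$ on a vertical edge, and vertical edges are covered by vertical sides of rectangles. Hence the open segment $vq$ is interior to $Q$, and $q$ either is interior to $Q$ or lies on a vertical edge.

Let $s$ be the maximal vertical segment of $D(\rt)$ through $q$. If $s$ meets no vertical edge of $Q$, we are done by Lemma~\ref{lem:slide} and the induction hypothesis. Otherwise, let $u$ be a point of $s$ closest to $q$ among those on vertical edges, say $u\in e_j$. Possibly $u=q$. Since $s$ crosses no horizontal edge, the path $vqu$ meets $\partial Q$ only at its two distinct ends. It therefore divides $Q$ into two polygons $Q_1$ and $Q_2$. As the path lies in $D(\rt)$, it also divides $\rt$ into rectangular partitions $\rt_1$ of $Q_1$ and $\rt_2$ of $Q_2$, each with fewer rectangles than $\rt$.

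The counterclockwise boundary of one of the two polygons, say $Q_1$, follows $\partial Q$ from $v\in e_i$ to $u\in e_j$, continues along $\ell_j$ to $q=\ell_i\cap\ell_j$, and returns along $\ell_i$ to $v$. Read from $q$, it runs along $\ell_i,\ell_{i+1},\ldots,\ell_j$ in this order, possibly with steps of length zero. So $C[i,j]$ bounds $Q_1$, and likewise $C[j,i]$ bounds $Q_2$. By~\eqref{eq:glue} and the induction hypothesis,
\[
\opt(C)\le\opt(C[i,j])+\opt(C[j,i])\le\cost(\rt_1)+\cost(\rt_2)=\cost(\rt).\qedhere
\]
\end{proof}

From now on, $C=(\ell_1,\ldots,\ell_n)$ is the cycle of lines through the edges of $P$, in counterclockwise order. Cutting $P$ along all these lines gives a rectangular partition, so $\opt(C)$ is finite by Lemma~\ref{lem:complete}. Lemmas~\ref{lem:sound} and~\ref{lem:complete} now give the following.

\begin{corollary}
\label{cor:reduction}
The rectangles of the nondegenerate faces of a minimum-weight quadrangulation of $C$ form an \mip of $P$.
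\end{corollary}

\subsection{Computing a minimum-weight quadrangulation}
For $1\le i<t\le n$ with $t-i$ odd, let $F(i,t)=\opt(C[i,t])$. Then $\opt(C)=F(1,n)$ and $F(i,i+1)=0$. If $t\ge i+3$, a quadrangulation of $C[i,t]$ consists of the face $(i,j,k,t)$ on the side $\{i,t\}$, together with arbitrary quadrangulations of $C[i,j]$, $C[j,k]$, and $C[k,t]$. Therefore
\begin{align}
F(i,t)&=\min_{k\in\{i+2,i+4,\ldots,t-1\}}\bigl(G_{ik}(t)+F(k,t)\bigr),\quad\text{where}\label{eq:rec}\\
G_{ik}(t)&=\min_{j\in\{i+1,i+3,\ldots,k-1\}}\bigl(F(i,j)+F(j,k)+w(i,j,k,t)\bigr).\notag
\end{align}
Let $c_r$ be the $y$-coordinate of $\ell_r$ if $\ell_r$ is horizontal, and its $x$-coordinate otherwise. We sort the indices $r$ by $c_r$ once, at the start.

\begin{lemma}
\label{lem:scan}
Fix $i<k<n$ with $k-i$ even, and let $J=\{i+1,i+3,\ldots,k-1\}$. Given $F(i,j)$ and $F(j,k)$ for all $j\in J$, we can compute $G_{ik}(t)$ and a minimizing $j$ for all $t=k+1,k+3,\ldots$ up to $n$, in $O(n)$ total time and space.
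\end{lemma}
\begin{proof}
If $\ell_i$ is horizontal, the first two steps of the face $(i,j,k,t)$ are the vectors $(c_j-c_t,0)$ and $(0,c_k-c_i)$. If $\ell_i$ is vertical, they are $(0,c_j-c_t)$ and $(c_k-c_i,0)$. Let $\sigma\in\{-1,0,1\}$ be the sign of $c_k-c_i$ in the first case and the sign of $c_i-c_k$ in the second, and put $d_r=\sigma c_r$. The determinant of the two steps has the sign of $d_j-d_t$, so
\[
w(i,j,k,t)=
\begin{cases}
0 & \text{if } d_j=d_t,\\
|c_k-c_i|+d_j-d_t & \text{if } d_j>d_t,\\
\infty & \text{if } d_j<d_t.
\end{cases}
\]
Writing $a_j=F(i,j)+F(j,k)$ for $j\in J$, and taking empty minima to be $\infty$, we get
\[
G_{ik}(t)=\min\Bigl\{\,\min_{j\in J:\,d_j=d_t}a_j,\ \ |c_k-c_i|-d_t+\min_{j\in J:\,d_j>d_t}(a_j+d_j)\Bigr\}.
\]
Using the sorted list, scan the indices $j$ and $t$ together in nonincreasing order of $d$, one group of equal values at a time. The first inner minimum is computed once per group. The second is a running minimum over the earlier groups. The scan takes $O(n)$ time.
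\end{proof}

This leads to the main result.

\begin{theorem}
\label{thm:main}
An \mip of a rectilinear polygon with $n$ vertices and no holes can be computed in $O(n^3)$ time and $O(n^2)$ space.
\end{theorem}
\begin{proof}
Set $F(i,i+1)=0$ for all $i$, set the other entries of $F$ to $\infty$, and run the following loops.
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\qquad\=\kill
\>\textbf{for} $i=n-3,n-4,\ldots,1$\\
\>\>\textbf{for} $k=i+2,i+4,\ldots$ with $k<n$\\
\>\>\>compute all values $G_{ik}(t)$ by Lemma~\ref{lem:scan}\\
\>\>\>\textbf{for} $t=k+1,k+3,\ldots$ with $t\le n$\\
\>\>\>\>$F(i,t)\leftarrow\min\{F(i,t),\,G_{ik}(t)+F(k,t)\}$
\end{tabbing}
When the pair $(i,k)$ is processed, the entries $F(j,k)$ and $F(k,t)$ are final because $j,k>i$. The entries $F(i,j)$ with $j<k$ are also final, because they are updated only by pairs $(i,k')$ with $k'<j$. So the loops evaluate~\eqref{eq:rec} correctly.

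There are $O(n^2)$ pairs $(i,k)$, and each takes $O(n)$ time. The values $G_{ik}$ are discarded once the pair is processed, so the space is $O(n^2)$. We store a minimizing pair $(j,k)$ with each entry $F(i,t)$. Following these pairs from $F(1,n)$ lists the $n/2-1$ faces of a minimum-weight quadrangulation. By Corollary~\ref{cor:reduction}, the nondegenerate ones form an \mip. Its cuts, if wanted, are found in $O(n^2)$ time by intersecting the rectangles in pairs.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}
We reproved the $O(n^3)$-time, $O(n^2)$-space bound of Kim, Lee, and Ahn by reducing the \mip problem to minimum-weight quadrangulation. We close with two questions.
\begin{enumerate}
\item[A.] Kim et al.\ ask for a subcubic algorithm. Can the special form of the weights in~\eqref{eq:rec} be used to obtain one?
\item[B.] Does a similar reduction simplify their algorithm for thick partitions? Our proof does not carry over as it stands, since the sliding in Lemma~\ref{lem:slide} may make a rectangle thinner.
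\end{enumerate}

\end{document}
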